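\documentclass[12pt,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=1.25in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{thm_main}{Main Theorem}
\newtheorem*{thm_1}{Theorem 1}
\newtheorem*{cor_1}{Corollary 1}
\newtheorem*{cor_2}{Corollary 2}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\gPL}{g_{\mathrm{PL}}}
\newcommand{\HFhat}{\widehat{HF}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title[Iterated satellites and almost concordance]{Iterated satellites and smooth almost concordance of topologically concordant knots}
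\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two knots in a closed oriented 3--manifold $Y$ are \textit{almost concordant} if they become concordant in $Y\times[0,1]$ once a local knot is tied in one of them. Nagel, Orson, Park and Powell posed the problem of finding infinitely many smooth almost concordance classes inside a given topological class of homotopically essential knots. We solve this problem for all 3--manifolds and all knots. If $Y\neq S^3$ and the homotopy class of $K\subset Y$ has no dual sphere, then there are infinitely many knots which are topologically concordant to $K$, no two of which are smoothly almost concordant. Both hypotheses are necessary. The knots are built from iterates of the Mazur pattern and are distinguished by applying the slice--Bennequin inequality to their lifts to covering spaces. If in addition $Y$ is not aspherical and $K$ has algebraic intersection number zero with every 2--sphere, the least genus of a piecewise linear cobordism from $K$ to these knots is unbounded.
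\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a closed, connected, oriented 3--manifold and let $I=[0,1]$. A \textit{knot} in $Y$ is a smoothly embedded oriented circle. Knots $K\subset Y\times\{0\}$ and $K'\subset Y\times\{1\}$ are \textit{smoothly} (resp.\ \textit{topologically}) \textit{concordant} if they are the two ends of a smooth (resp.\ locally flat) annulus in $Y\times I$. They are smoothly (resp.\ topologically) \textit{almost concordant} if $K\# J$ is concordant to $K'$ in that category for some knot $J\subset S^3$. Smooth almost concordance is the same as concordance through piecewise linear annuli which need not be locally flat \cite{Ro85}. All of these relations preserve the free homotopy class of a knot.

There are two situations in which almost concordance carries no further information. The first is $Y=S^3$. The second is when the homotopy class has a \textit{dual sphere}, that is, when it contains a knot meeting an embedded 2--sphere transversely in one point. Any two knots in such a class are smoothly concordant, by the concordance light bulb theorem \cite{DNPR18,FNOP19,Yi18} (see \cite{Ste25} for this formulation). Celoria \cite{Ce18} and Friedl, Nagel, Orson and Powell \cite{FNOP19} conjectured that all other homotopy classes contain infinitely many almost concordance classes, and many cases are established in \cite{FNOP19,NOPP19,Ste25,Yi18} using topological invariants.

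Such invariants cannot compare the two categories. The comparison was first made by Nagel, Orson, Park and Powell.

\begin{thm_1}[Theorems A and B of \cite{NOPP19}]
Every $Y\neq S^3$ contains an infinite family of null-homotopic knots which are topologically concordant but pairwise not smoothly almost concordant. Every homotopy class in a lens space $L(p,q)$, $p>1$, contains a pair of such knots.
\end{thm_1}

At the end of their introduction they pose the following challenge: for a 3--manifold $Y$ and an essential homotopy class $x$, find infinitely many smooth almost concordance classes within a given topological almost concordance class representing $x$. As far as we know, the pairs in Theorem 1 have remained the best result for essential classes. We give a complete solution.

\begin{thm_main}
Let $K$ be a knot in a closed, connected, oriented 3--manifold $Y\neq S^3$, and suppose that the homotopy class of $K$ has no dual sphere. Then there are infinitely many knots in $Y$, each topologically concordant to $K$, no two of which are smoothly almost concordant.
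\end{thm_main}

By the discussion above, neither hypothesis can be removed. Note that $K$ is arbitrary, so the theorem applies to every topological concordance class. In this respect it extends Theorem 1 even for null-homotopic knots.

The idea behind the proof comes from Ray's work on iterated satellites \cite{Ra15}, which builds on \cite{CFHH13}. The iterates $P^n$ of the Mazur pattern fix the unknot, yet they have Legendrian diagrams with $\tb=0$ and $\rot=2n$. The slice--Bennequin inequality therefore forces $\tau(P^n(J))$ to grow linearly whenever the companion $J$ has large enough Thurston--Bennequin number. We show that outside $S^3$ a single companion can display both kinds of behavior. In one 4--manifold containing a cover of $Y$ it bounds a disk and the iterates do nothing, while in another they produce linear growth. A local knot contributes equally in the two 4--manifolds, and so cannot account for the difference.

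Several other ingredients are due to earlier authors. Piecewise linear disks were obstructed by Akbulut \cite{Ak91} and, using the Mazur pattern, by Levine \cite{Le16}. Eliminating local knots by comparing two invariants of $\tau$ type is an idea found in \cite{Ce18,HR23,HLL22}, and we rely on the adjunction inequality of Hedden and Raoux \cite{HR23}. Covering spaces were embedded in $S^3$ for similar purposes in \cite{BN17,NOPP19}. For reducible 3--manifolds we use a theorem of Wilton \cite{Wi18}, together with an adaptation of his unfolding argument.

\subsection{Applications of the main theorem}

Let $\gPL(K,K')$ be the least genus of a connected, oriented, piecewise linear cobordism from $K$ to $K'$ in $Y\times I$. It vanishes exactly when the knots are smoothly almost concordant. In many cases our proof bounds it from below.

\begin{cor_1}
Suppose that $Y\neq S^3$ is not aspherical and that $K\subset Y$ has algebraic intersection number zero with every 2--sphere. Then there are knots $K_n$, topologically concordant to $K$, with $\gPL(K,K_n)\to\infty$.
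\end{cor_1}

In particular, such a $Y$ contains knots which bound locally flat disks in $Y\times I$ but have arbitrarily large piecewise linear genus there. The case of lens spaces can also be phrased in terms of symmetric knots in $S^3$.

\begin{cor_2}
Let $L\subset S^3$ be a knot invariant under a free smooth action of $\Z/p$, $p>1$. There are infinitely many invariant knots, each joined to $L$ by an invariant locally flat annulus in $S^3\times I$, no two of which are joined by an invariant piecewise linear annulus.
\end{cor_2}

\section{Background}\label{background}

We use the geometrization theorem and its standard consequences, such as residual finiteness of 3--manifold groups, without further comment; see \cite{AFW15}. Heegaard Floer homology is taken with coefficients in $\Z/2$, and $\tau$ is the invariant of \cite{OS03}.

\subsection{Patterns and Legendrian satellites}

A \textit{pattern} is a knot $Q$ in the standard solid torus $V=S^1\times D^2\subset S^3$, framed by its Seifert framing in $S^3$. For a framed knot $\gamma$ in a 3--manifold, we obtain the framed knot $Q(\gamma)$ by identifying $V$ with a tubular neighborhood of $\gamma$. Patterns can be composed in this way, and $Q^n$ denotes the $n$--fold iterate, with $Q^0$ the core of $V$. We write $w(Q)$ for the winding number and $U$ for the zero-framed unknot.

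If $Q$ is a Legendrian pattern and $\gamma$ is a Legendrian knot with its contact framing, then $Q(\gamma)$ is Legendrian. When $\gamma$ is a Legendrian pattern or a Legendrian knot in $S^3$, we have
\begin{equation}\label{formulas}
\tb(Q(\gamma))=w(Q)^2\tb(\gamma)+\tb(Q),\qquad \rot(Q(\gamma))=w(Q)\rot(\gamma)+\rot(Q);
\end{equation}
see \cite[Remark 2.4]{Ng01} and \cite[Section 2.3]{Ra15}. We use the slice--Bennequin inequality for knots in $S^3$ in the form $\tb+|\rot|\leq 2\tau-1$ \cite{Pl04}.

Let $P$ be the Mazur pattern. The following facts are in \cite[Section 3]{Ra15}. We have $w(P)=1$ and $P(U)=U$, and $P$ has a Legendrian diagram with $\tb=2$ and $\rot=0$. Stabilizing twice and iterating gives a diagram of $P^n$ with
\begin{equation}\label{iterates}
\tb(P^n)=0,\qquad \rot(P^n)=2n.
\end{equation}
Moreover $P$ and a longitude of $V$ cobound a genus one surface in $V$. Stacking these surfaces gives a framed cobordism of genus $n$ from the core to $P^n$ in $V\times I$.

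For an integer $k$, the \textit{$k$--parallel} of a framed knot is the union of $|k|$ push-offs, and the \textit{$k$--cable} is its $(|k|,1)$--cable. Both are oriented according to the sign of $k$ and are empty if $k=0$. They differ by at most $|k|$ saddle moves.

\begin{lemma}\label{growth}
Let $U_{-1}$ be the unknot with framing $-1$ and let $k\neq0$. The $k$--cable of $P^n(U)$ is unknotted, while the $k$--cable of $P^n(U_{-1})$ has $\tau\geq |k|n-k^2$.
\end{lemma}

\begin{proof}
The first claim is clear. For the second we may assume that $k>0$. The cabling pattern is a positive braid, so it has a diagram with $\tb=k-1$ and $\rot=0$. Take for $U_{-1}$ the Legendrian unknot with $\tb=-1$. By (\ref{formulas}) and (\ref{iterates}), the satellite has $\tb=-k^2+k-1$ and $\rot=2kn$. Now apply the slice--Bennequin inequality.
\end{proof}

Let $\Wh$ be the positive untwisted Whitehead pattern, and put $R=P(\Wh^6)$.

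\begin{lemma}\label{patternR}
The pattern $R$ has the following properties.
\begin{enumerate}
\item $R(U)=U$.
\item $R$ has a Legendrian diagram with $\tb=2$.
\item $R$ is null-homotopic in $V$, and so bounds a surface in $V$.
\item For all $n\geq0$, $P^n(R)\subset V\times\{1\}$ bounds a locally flat disk in $V\times I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (3) are immediate. The standard diagram of $\Wh$ has $\tb=1$. Stabilize it once, iterate, and apply the diagram of $P$ with $\tb=2$. Then (\ref{formulas}) gives (2).

A Casson tower of height six with one kink of the appropriate sign in each stage is diffeomorphic to $V\times I$, with attaching circle $\Wh^6\subset V\times\{1\}$. This circle bounds a flat disk in the tower \cite{Fr82}; in fact height four suffices \cite{CP16}. As $H_2(V\times I)=0$, the disk induces the Seifert framing. In the boundary of a neighborhood $D^2\times D^2$ of the disk, $P^n(R)$ is therefore the unknot $P^{n+1}(U)$. It bounds a flat disk in that neighborhood, which proves (4).
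\end{proof}

\subsection{Singular surfaces and the adjunction inequality}

By a \textit{singular surface} in an oriented 4--manifold we mean a compact oriented surface $S$ which is smoothly and properly embedded, except that in finitely many interior 4--balls $B_i$ it is the cone on a knot $J_i\subset\partial B_i$. Orient $\partial B_i$ as the boundary of $B_i$ and put $\tau(S)=\sum\tau(J_i)$. Piecewise linear surfaces can be put in this form and conversely, so $\gPL$ is computed by singular cobordisms.

Pushing the cone points along arcs in the surface converts a connected singular cobordism from $K$ to $K'$ into a smooth one, of the same genus, from some $K\#J$ to $K'$. Reflecting $I$ turns a singular cobordism around and changes the sign of its $\tau$. For a singular annulus $S\subset S^3\times I$ from $K$ to $K'$, we have $\tau(K')=\tau(K)+\tau(S)$.

\begin{definition}
A compact, connected, oriented, smooth 4--manifold $X$ is \textit{active} if, after removing an open ball when $\partial X$ is connected, it can be viewed as a cobordism between two connected 3--manifolds which induces a nonzero map on $\HFhat$ in some spin$^c$ structure.
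\end{definition}

\begin{proposition}\label{adjunction}
A closed connected singular surface $S$ in an active 4--manifold satisfies $[S]^2\leq 2g(S)+2\tau(S)$.
\end{proposition}

\begin{proof}
Theorem 1 of \cite{HR23} states the following. Let $W$ be a cobordism from $Y_1$ to $Y_2$ with $\widehat F_{W,\mathfrak t}(\alpha)=\beta\neq0$, and let $\Sigma\subset W$ be a smooth cobordism between rationally null-homologous knots $K_1\subset Y_1$ and $K_2\subset Y_2$. Then
$$\langle c_1(\mathfrak t),[\Sigma]\rangle+[\Sigma]^2+2\big(\tau_\beta(K_2)-\tau_\alpha(K_1)\big)\leq 2g(\Sigma).$$
The invariants $\tau_\alpha$ are additive under connected sum \cite{HR23}, so they agree with $\tau$ on local knots.

Merge the cone points of $S$ into one, with knot $J$. Delete a ball around it and a ball around a smooth point of $S$. Join the two new boundary spheres to $Y_1$ and $Y_2$ respectively, by deleting neighborhoods of arcs disjoint from $S$. The 4--manifold is unchanged, and $S$ has become a cobordism from the local knot $J$ to an unknot. Hence $\langle c_1(\mathfrak t),[S]\rangle+[S]^2\leq 2g(S)+2\tau(S)$. Average this with the inequality for $S$ with its orientation reversed.
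\end{proof}

\subsection{Symplectic fillings}

Call a class $h\in H_1(Z)$ in a closed oriented 3--manifold $Z$ \textit{balanced} if it has intersection number zero with every map $S^2\to Z$. Equivalently, $h$ lies in the subgroup coming from the irreducible summands of a prime decomposition of $Z$. The transfer of a balanced class to a finite cover is balanced.

Recall that attaching a Weinstein 2--handle to a weak symplectic filling, along a Legendrian knot with framing one less than the contact framing, yields another weak filling. Boundary connected sums of weak fillings are also weak fillings \cite[Chapter 6]{Ge08}.

\begin{lemma}\label{extend}
Let $X_-$ be a weak filling of a connected contact 3--manifold $Z$. There is a cobordism $X_+$ starting at $Z$ such that $H_1(Z)\to H_1(X_+)$ is zero and $X_-\cup_Z X_+$ is active.
\end{lemma}

\begin{proof}
Attach Weinstein handles along a Legendrian link whose components generate $H_1(Z)$. Surgery on a knot of infinite order in homology lowers $b_1$, so after attaching further Weinstein handles the boundary is a rational homology sphere. The resulting weak filling $X$ can then be deformed to a strong one \cite{OO99}. For a strong filling with its canonical spin$^c$ structure, the map $HF^+(-\partial X)\to HF^+(-S^3)$ sends the contact class to the nonzero contact class of $S^3$ \cite[Theorem 2.13 and Remark 2.14]{Gh06}. The contact class comes from $\HFhat$, so the map on $\HFhat$ is nonzero too.
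\end{proof}

\begin{lemma}\label{fill}
Let $Z$ be a connected sum, possibly empty, of copies of $S^1\times S^2$ and of irreducible manifolds with $b_1>0$. Then some contact structure on $Z$ has a weak filling in which every balanced class is null-homologous.
\end{lemma}

\begin{proof}
Let $M$ be an irreducible summand. It carries a taut foliation \cite{Ga83}, so $M\times I$ has a symplectic form weakly filling contact structures on both boundary components \cite{ET98,Bo16,KR17}. Attach Weinstein handles to $M\times\{0\}$ to kill $H_1(M)$, and close off that end with a symplectic cap \cite{El04,Et04}. This is a weak filling of $M$ in which $H_1(M)$ dies. Take the boundary connected sum of these fillings with one copy of $S^1\times B^3$ for each $S^1\times S^2$ summand.
\end{proof}

\subsection{Curves in graphs}

A \textit{multicurve} $\omega$ in a finite graph $\Gamma$ is a combinatorial immersion of a finite union of oriented circles. Its \textit{elevations} to a cover of $\Gamma$ are the components of its pullback. The \textit{Whitehead graph} at a vertex $v$ has a vertex for each half-edge at $v$ traversed by $\omega$, and an edge for each passage of $\omega$ through $v$, joining the two half-edges used. A \textit{cut vertex} of a graph is one whose removal disconnects the component containing it.

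\begin{theorem}[Wilton \cite{Wi18}]\label{wilton}
Let $\Gamma$ be connected, and let $\omega$ be a nonempty multicurve which traverses every edge and whose components generate pairwise non-conjugate maximal cyclic subgroups of $\pi_1(\Gamma)$. Suppose that each Whitehead graph is connected and has neither cut vertices nor vertices of valence one. Then there is a $\pi_1$--injective map to $\Gamma$ from a compact connected surface $F$ with nonempty boundary, whose lift to the cover with group $\pi_1(F)$ wraps the components of $\partial F$ around pairwise distinct closed elevations of $\omega$.
\end{theorem}

In the language of \cite{Wi18}, the pair $(\Gamma,\omega)$ is locally irreducible, hence irreducible, and so receives an essential map from a surface. Passing to a double cover, we may take $F$ to be orientable.

\begin{lemma}\label{dependent}
Let $\omega$ be a nonempty multicurve in a finite connected graph $\Gamma$, none of whose Whitehead graphs has a cut vertex or a vertex of valence one. Then the elevations of $\omega$ to some finite connected cover of $\Gamma$ are linearly dependent in first homology.
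\end{lemma}

\begin{proof}
Any immersion $\Gamma_1\to\Gamma$ of a finite connected graph extends to a finite connected cover \cite{St83}. It thus suffices to find such a $\Gamma_1$ for which the circle components of the pullback of $\omega$ are linearly dependent. If a component of $\omega$ is a proper power, or if two components are powers of a common loop, a suitable circle $\Gamma_1$ carries two such components and we are done.

Otherwise, delete the edges missed by $\omega$, split each vertex into one vertex for each component of its Whitehead graph, and let $\Gamma_0$ be a component of the result. Then $\Gamma_0$ immerses in $\Gamma$, and the part of $\omega$ which it carries satisfies the hypotheses of Theorem \ref{wilton}. Let $\Gamma_1$ be the core of the cover of $\Gamma_0$ with group $\pi_1(F)$. The relation $[\partial F]=0$ is the required dependence.
\end{proof}

\section{Proof of the main theorem}\label{proof}

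Fix $K\subset Y$ as in the main theorem. Let $G=\pi_1(Y)$, and let $x\in G$ represent $K$.

Our knots depend on two choices. The first is a framed knot $\gamma\subset Y$, with a tubular neighborhood $V$ disjoint from $K$. Put $\rho=R(\gamma)$, and let $N\subset V$ be a tubular neighborhood of $\rho$. The second is an embedded arc $\beta$ from $K$ to $\partial N$ whose interior misses $K\cup N$. For $n\geq 0$, let $K_n$ be an oriented band sum of $K$ and $P^n(\rho)\subset N$, along a band which outside $N$ is a fixed thickening of $\beta$.

\begin{lemma}\label{top}
Each $K_n$ is topologically concordant to $K$.
\end{lemma}

\begin{proof}
A saddle move splits $K_n$ into $K$ and $P^n(\rho)$. By Lemma \ref{patternR}(4), the second component bounds a locally flat disk in $V\times I$, which misses $K\times I$.
\end{proof}

It remains to choose $\gamma$ and $\beta$ so that
\begin{equation}\tag{$*$}\label{goal}
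\text{each smooth almost concordance class contains $K_n$ for only finitely many $n$.}
\end{equation}
We treat separately the cases where $Y$ is aspherical, spherical and reducible, counting $S^1\times S^2$ as reducible.

In each case we use a connected cover $\pi\colon Z\to Y$. We specify a framed knot $\gamma_1\subset Z$ and let $\gamma$ be its projection. After a small perturbation, $\gamma$ is embedded and disjoint from $K$. The component $V_1$ of $\pi^{-1}(V)$ containing $\gamma_1$ then maps diffeomorphically to $V$. Since $\rho$ is null-homotopic in $V$, the preimage of $N$ consists of copies $N_1,N_2,\dots$ of $N$, with cores $\rho_1,\rho_2,\dots$. Exactly one of these lies in $V_1$, and we call it $N_1$. Each $N_i$ is joined to a component of $\pi^{-1}(K)$ by a lift of $\beta$. By taking $\beta$ to be the projection of a generic arc in $Z$, we can arrange that $N_1$ is joined to any component we like.

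\subsection{Aspherical manifolds}

Here the argument takes place entirely in $S^3$.

\begin{proposition}\label{aspherical}
If $Y$ is aspherical, then $\gamma$ and $\beta$ can be chosen so that \eqref{goal} holds.
\end{proposition}

\begin{proof}
Put $y=x$ if $x\neq1$, and let $y$ be any nontrivial element of $G$ otherwise. The cover $Z$ with group $\langle y\rangle\cong\Z$ is diffeomorphic to $S^1\times\mathbb R^2$, by \cite{Si76} and geometrization. Let $\gamma_1=S^1\times\{0\}$, with the product framing and oriented to represent $y$. Join $N_1$ to a closed lift $K^1$ of $K$ representing $x$. Then $K_n$ has a lift $K_n^1$ which is a band sum of $K^1$ and $P^n(\rho_1)$.

Let $e_0,e_{-1}\colon Z\to S^3$ be orientation-preserving embeddings carrying the framed knot $\gamma_1$ to $U$ and to $U_{-1}$ respectively. For a knot $A\subset Z$ put
$$f(A)=\tau(e_{-1}(A))-\tau(e_0(A)).$$
If two knots cobound a singular annulus in $Z\times I$, they have the same value of $f$, since the cone points contribute equally to the two terms.

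As $\rho_1$ bounds a surface in $V_1$, the knots $e_j(K^1)$ and $e_j(\rho_1)$ have linking number zero. So $e_j(K^1)$ bounds a surface disjoint from $e_j(N_1)$, and $e_j(K_n^1)$ is cobordant to $e_j(P^n(\rho_1))$ by a surface whose genus is independent of $n$. For $j=0$ the latter knot is trivial. For $j=-1$ it is $P^n(R(U_{-1}))$. Stabilize $R$ so that $\tb(R)=0$. By (\ref{formulas}) and (\ref{iterates}), $P^n(R(U_{-1}))$ then has a Legendrian representative with $\tb=0$ and $\rot=2n+\rot(R)$. The slice--Bennequin inequality shows that $f(K_n^1)\to\infty$.

Now fix $m$. A singular annulus between $K_m$ and $K_n$ lifts to one between $K_n^1$ and some lift $A$ of $K_m$, which is a closed curve homotopic to $K^1$. It suffices to bound $f(A)$ independently of the lift. There is a homotopy, with say $k$ crossing changes, from $K_m$ to $\gamma$ if $x\neq 1$ and to a local unknot if $x=1$. It lifts to a homotopy with at most $k$ crossing changes from $A$ to a knot $A'$.

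We claim that $e_0(A')$ and $e_{-1}(A')$ are unknots. This is clear if $x=1$. If $x\neq1$, then $A'$ and $\gamma_1$ are lifts of $\gamma$ which both generate $\pi_1(Z)$, so they differ by a deck transformation. Thus $\pi_1(Z-A')$ is abelian. This group surjects onto the knot group of $e_j(A')$, which proves the claim. A crossing change alters $\tau$ by at most one, so $|f(A)|\leq 2k$.
\end{proof}

\subsection{Comparing two 4--manifolds}

From now on $\pi\colon Z\to Y$ is a finite cover. A \textit{weight} $c$ assigns an integer to each component $K'$ of $\pi^{-1}(K)$, and determines the class
$$h=\sum c(K')[K']\in H_1(Z).$$
Let $c_i$ be the weight of the component joined to $N_i$, and put $\|c\|=\sum_i|c_i|$. The components of $\pi^{-1}(K_n)$ correspond bijectively to those of $\pi^{-1}(K)$, so they inherit weights. A singular cobordism from $K_m$ to $K_n$ is \textit{compatible} with $c$ if, for each component of its preimage in $Z\times I$, all of the boundary circles have the same weight.

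An \textit{envelope} of $(Z,h)$ is an active 4--manifold of the form $X_-\cup (Z\times I)\cup X_+$, with $X_-$ attached along $Z\times\{0\}$ and $X_+$ along $Z\times\{1\}$, such that $h$ vanishes in both $H_1(X_-)$ and $H_1(X_+)$.

\begin{proposition}\label{criterion}
Suppose that $c_1\neq0$ and that the following hold.
\begin{enumerate}
\item[(A)] There is a contact structure on $Z$ for which the framed link $\pi^{-1}(\gamma)$ is Legendrian with its contact framing, and which has a weak filling $X_-$ in which $h$ is null-homologous.
\item[(B)] There is an envelope $X'_-\cup(Z\times I)\cup X'_+$ of $(Z,h)$ such that $\gamma_1$ bounds a smooth disk in $X'_-$ inducing its framing.
\end{enumerate}
Then there is a constant $C$ such that $n\leq C(m+g+1)$ whenever there is a connected singular cobordism of genus $g$ from $K_m$ to $K_n$ compatible with $c$. Moreover, \eqref{goal} holds.
\end{proposition}

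\begin{proof}
We write $C$ for constants which do not depend on $m$, $n$ or the cobordism, and call a surface \textit{fixed} if it does not depend on them. Fixed surfaces are chosen without closed components.

Choose a framing of $K$, and let $L$ be the union of the $c(K')$--parallels of the components $K'$ of $\pi^{-1}(K)$. Let $A_{i,k}\subset N_i$ be the $c_i$--cable of $P^k(\rho_i)$, and put
$$M_k=L\cup\bigcup_i A_{i,k}.$$
Both $L$ and $M_k$ represent $h$. Taking parallels of the genus $k$ cobordism from the core to $P^k$, we obtain a smooth cobordism
\begin{equation}\label{cost}
\text{from $A_{i,0}$ to $A_{i,k}$ in $N_i\times I$, with $-\chi\leq 2|c_i|k+C$.}
\end{equation}

\smallskip
\noindent\textit{Step 1. There is a connected singular cobordism $\Sigma\subset Z\times I$ from $M_m$ to $M_n$ with $g(\Sigma)\leq C(g+1)$.}

Frame $K_k$ by the band sum of the framings of $K$ and $P^k(\rho)$, and let $L_k$ be the union of the weighted parallels of the components of $\pi^{-1}(K_k)$. Cutting the lifted bands and then joining parallels into cables turns $L_k$ into $M_k$, using at most $2\|c\|$ saddle moves.

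Convert the given cobordism into a smooth one from $K_m\#J$ to $K_n$, where $J$ is tied in a small ball $B$. Extend the framing of $K_n$ over it. We may assume that the induced framing of $K_m\#J$ agrees with that of $K_m$ outside $B$. Lift to $Z\times I$ and replace each component by its weighted parallel, which makes sense by compatibility. The result has $-\chi=2g\|c\|$. It ends at $L_n$, and starts at a link which differs from $L_m$ only by a tangle in each lift of $B$. These tangles have $\|c\|$ strands in all. With $\|c\|$ saddle moves we split off their closures, leaving $L_m$. With at most $\|c\|$ more we fuse each closure into a local knot, which we cone off. Finally we attach the saddle cobordisms to $M_m$ and $M_n$, and tube the boundedly many components together. This gives $\Sigma$.

\smallskip
\noindent\textit{Step 2. The homology class of $\Sigma$.}

The projection of $\Sigma$ to $Z$ is a 2--chain with boundary $\sum_i(A_{i,n}-A_{i,m})$. Adding 2--chains in the $N_i$ gives a class $z\in H_2(Z)$, which is well defined since $H_2(N_i)=0$. Suppose that $s$ is a second homology class in an envelope, represented by a cycle meeting $Z\times I$ in $M_0\times I$. Then $e=s\cdot z$ can be computed in $Z\times I$, so it depends neither on $s$ nor on the envelope. As $z^2=0$,
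\begin{equation}\label{square}
(s\pm z)^2=s^2\pm2e.
\end{equation}

\smallskip
\noindent\textit{Step 3. The first inequality.}

Use the contact structure in (A). Lift the Legendrian diagram of Lemma \ref{patternR}(2) to the cyclic covers of $V$ which make up $\pi^{-1}(V)$, and insert the lifts in standard neighborhoods of the components of $\pi^{-1}(\gamma)$. This realizes $\bigcup\rho_i$ as a Legendrian link, in which each contact framing exceeds the given framing by two. We may therefore attach a Weinstein handle $H_i$ to $X_-\cup(Z\times I)$ along each $N_i\times\{1\}$, with framing $+1$. Lemma \ref{extend} completes the result to an envelope, in which $L\times\{1\}$ bounds a fixed surface in $X_+$ disjoint from the $H_i$.

Form a closed connected singular surface $S$ from the following pieces:
\begin{itemize}
\item a fixed surface in $X_-$ bounded by $M_0$, followed in a collar by the cobordism from $M_0$ to $M_m$ given by (\ref{cost});
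\item the surface $\Sigma$;
\item the fixed surface in $X_+$ bounded by $L$, and the cone on $A_{i,n}$ in each 4--ball $H_i$.
\end{itemize}
Then $g(S)\leq\|c\|m+g(\Sigma)+C$. Also $[S]=s+z$, where $s$ is the class given by the same construction with $m=n=0$ and $M_0\times I$ in place of $\Sigma$.

The solid torus $N_i$ is embedded in the 3--sphere $-\partial H_i$ preserving orientation. There it is unknotted and the handle framing is its Seifert framing, so the framed knot $\rho_i$ becomes $U_{-1}$. The knot $A_{i,n}\subset\partial H_i$ is thus the mirror image of the $c_i$--cable of $P^n(U_{-1})$. By Lemma \ref{growth}, $\tau(S)\leq\tau(\Sigma)-\|c\|n+C$. Proposition \ref{adjunction} and (\ref{square}) now give
\begin{equation}\label{first}
e\leq \|c\|m-\|c\|n+g(\Sigma)+\tau(\Sigma)+C.
\end{equation}

\smallskip
\noindent\textit{Step 4. The second inequality.}

Use the envelope in (B). A neighborhood of the disk bounded by $\gamma_1$ is a 4--ball $B_0\subset X'_-$ meeting $Z$ in $V_1$, and $\gamma_1$ is a zero-framed unknot in $\partial B_0$. Since $R(U)=U$, the knot $\rho_1$ bounds a disk $\Delta\subset B_0$ inducing its framing. Let $B_1$ be a neighborhood of $\Delta$ meeting $Z$ in $N_1$. By Lemma \ref{growth}, each $A_{1,n}$ bounds a smooth disk in $B_1$.

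The link $M_0-A_{1,0}$ represents $h$, so it bounds a surface in $X'_-$. This link misses $V_1$, and the union of $\Delta$ with a surface in $V_1$ bounded by $\rho_1$ is a cycle in the ball $B_0$. Hence our surface has algebraic intersection number zero with $\Delta$. After tubing along arcs in $\Delta$, it becomes a fixed surface disjoint from $B_1$.

Form a closed connected singular surface $S'$ from the following pieces:
\begin{itemize}
\item this fixed surface, followed in a collar by the cobordisms (\ref{cost}) from $A_{i,0}$ to $A_{i,n}$ for $i\neq1$, together with the disk in $B_1$ bounded by $A_{1,n}$;
\item the reflection of $\Sigma$, oriented as a cobordism from $M_n$ to $M_m$;
\item the cobordism from $M_m$ to $M_0$ given by (\ref{cost}), followed by a fixed surface in $X'_+$.
\end{itemize}
Then $g(S')\leq(\|c\|-|c_1|)n+\|c\|m+g(\Sigma)+C$ and $\tau(S')=-\tau(\Sigma)$. Also $[S']=s'-z$ for a fixed class $s'$ as in Step 2. Proposition \ref{adjunction} and (\ref{square}) give
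\begin{equation}\label{second}
-e\leq(\|c\|-|c_1|)n+\|c\|m+g(\Sigma)-\tau(\Sigma)+C.
\end{equation}

\smallskip
\noindent\textit{Step 5. Conclusion.}

When we add (\ref{first}) and (\ref{second}), the unknown terms $e$ and $\tau(\Sigma)$ cancel, leaving
$$|c_1|\,n\leq 2\|c\|m+2g(\Sigma)+C.$$
With Step 1, this proves the first assertion.

Suppose that $K_n$ lies in a single smooth almost concordance class for infinitely many $n$. Choose singular annuli from one of these knots to all of the others. The preimage of each annulus defines a permutation of the finite set of components of $\pi^{-1}(K)$. Infinitely many of the annuli define the same permutation; let one of them end at $K_m$. Following its reflection by each of the others gives compatible singular annuli from $K_m$ to $K_n$ for infinitely many $n$. This contradicts $n\leq C(m+1)$.
\end{proof}

\subsection{Spherical manifolds}

For these, conditions (A) and (B) come from the following lemma.

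\begin{lemma}\label{lens}
Let $Z\neq S^3$ be a lens space with a tight contact structure. There is a Legendrian knot $\gamma_1\subset Z$, and an active cobordism $W$ ending at $Z$, such that $\gamma_1$ bounds a smooth disk in $W$ inducing its contact framing.
\end{lemma}

\begin{proof}
Write $Z$ as $-p/q$ surgery on the unknot, with $0<q<p$. Every tight contact structure on $Z$ is obtained by Legendrian surgery on the linear chain of unknots given by the continued fraction expansion of $-p/q$ \cite{Gi00,Ho00}. In this diagram, let $\gamma_1$ be the Legendrian connected sum of a meridian of the first unknot, with $\tb=-1$, and a right-handed trefoil $T_{2,3}$ with $\tb=1$. Its contact framing is $+1$ in the diagram.

Let $Z_k$ be the result of surgery on $\gamma_1$ with framing $k$ in the diagram. Slam-dunks show that $Z_k$ is $(k+q/p)$--surgery on $T_{2,3}$. For coprime $u,v>0$, the rank of $\HFhat$ of $u/v$--surgery on $T_{2,3}$ is $v+|u-v|$ \cite[Section 9]{OS11}. Hence
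$$\rk\HFhat(Z)=p,\qquad \rk\HFhat(Z_0)=2p-q,\qquad\rk\HFhat(Z_1)=p+q.$$
Consider the surgery exact triangle \cite{OS04}
$$\HFhat(Z)\to\HFhat(Z_0)\to\HFhat(Z_1)\to\HFhat(Z).$$
If the last map were zero, $\HFhat(Z_0)$ would have rank $2p+q$. So the 2--handle cobordism $W$ from $Z_1$ to $Z$ is active. The cocore of its handle is bounded by $\gamma_1$ and induces the framing $+1$.
\end{proof}

\begin{proposition}\label{spherical}
Suppose that $G$ is finite and nontrivial. After possibly reversing the orientation of $Y$, the hypotheses of Proposition \ref{criterion} can be satisfied with a constant weight.
\end{proposition}

\begin{proof}
For one of its orientations, $Y$ is the quotient of $S^3$ by a subgroup of $U(2)$, so the standard contact structure descends to $Y$. Let $Z$ be the cover corresponding to a cyclic subgroup of order $p>1$. It is a lens space, and the induced contact structure is tight. Take $\gamma_1$ and $W$ from Lemma \ref{lens}, and put $\gamma_1$ in general position by a small Legendrian isotopy. Then $\gamma$ is Legendrian with its contact framing, and so is $\pi^{-1}(\gamma)$.

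Give every component of $\pi^{-1}(K)$ weight $p$, so that $h=0$ in $H_1(Z)$. The Stein filling given by the chain of unknots verifies (A). For (B), let $X'_-=W$ and let $X'_+$ be a collar.
\end{proof}

\subsection{Reducible manifolds}

The hypothesis on dual spheres enters only in the next lemma.

\begin{lemma}\label{balanced}
If the homotopy class of $K$ has no dual sphere, then some finite connected cover of $Y$ carries a nonzero weight whose class $h$ is balanced.
\end{lemma}

\begin{proof}
Consider trees $T$ on which $G$ acts without inversions, with finite quotient and trivial edge stabilizers, and whose nontrivial vertex stabilizers are the conjugates of the fundamental groups of the irreducible summands of $Y$. The prime decomposition provides one. For a finite cover $Z$, the kernel of $H_1(Z)\to H_1(T/\pi_1(Z))$ is generated by elements fixing a vertex. These come from the irreducible summands of $Z$, so classes in this kernel are balanced.

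If $x$ fixes a vertex, take $Z=Y$ and $c=1$. Otherwise $x$ has an axis, with translation length $\ell>0$. Among the trees as above in which $x$ has translation length $\ell$, choose $T$ so that the axis meets as many orbits of edges as possible. This number is at most $\ell$.

Each coset $a\langle x\rangle$ determines a line in $T$, namely the translate of the axis by $a$. For a vertex $v$, let $\Omega_v$ be the graph whose vertices are the edges at $v$ lying on these lines, with one edge for each coset whose line passes through $v$. The stabilizer $G_v$ acts freely on the vertices of $\Omega_v$, with at most $2\ell$ orbits. The valence of a vertex of $\Omega_v$ is the number of times that the corresponding orbit of edges of $T$ occurs in one period of the axis.

\smallskip
\noindent\textit{Claim 1. Every valence is at least two.}

Suppose that an orbit occurs exactly once. Collapsing all other edges exhibits $G$ as an HNN extension over the trivial group with stable letter $x$, so $G=\langle x\rangle*G'$. By Stallings' proof of Kneser's conjecture \cite[Chapter 7]{He76}, this splitting is realized by a connected sum decomposition of $Y$. The summand with group $\langle x\rangle$ is $S^1\times S^2$. So $x$ has a dual sphere, contrary to assumption.

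\smallskip
\noindent\textit{Claim 2. There do not exist a vertex $\epsilon$ and a set of vertices $E$ of $\Omega_v$ such that the translates $aE$, $a\in G_v$, are pairwise disjoint and miss $\epsilon$, every edge leaving $E$ ends at $\epsilon$, and $\epsilon$ has neighbors both in $E$ and outside $E$.}

Suppose that they exist. The elements of $E\cup\{\epsilon\}$ lie in distinct $G_v$--orbits, so they give distinct half-edges at the image $\bar v$ of $v$ in the graph of groups $T/G$. Use them as orbit representatives. Then $x$ is represented by a reduced loop of length $\ell$ with the following property: any passage through $\bar v$ which uses a half-edge of $E$ uses two half-edges of $E\cup\{\epsilon\}$, and reads the trivial element of $G_v$.

Add a vertex $v'$ with trivial group, and move the half-edges of $E$ from $\bar v$ to $v'$. Then add an edge $\epsilon'$ from $v'$ to the vertex at which the other end of $\epsilon$ is now attached. Folding $\epsilon'$ onto $\epsilon$ recovers $T/G$. As $v'\neq\bar v$, the fold is a homotopy equivalence of the underlying graphs, so the new graph of groups defines another tree of the kind considered. Lift the loop by using $\epsilon'$ for those traversals of $\epsilon$ which are adjacent, at the given end of $\epsilon$, to a half-edge of $E$. The lift is reduced and has length $\ell$. It uses $\epsilon'$ as well as every edge used before, including $\epsilon$. This contradicts the choice of $T$.

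\smallskip
Each $\Omega_v$ is locally finite with finitely many orbits of vertices. Hence only finitely many conjugacy classes in $G$ contain an element of some $G_v$ which moves a vertex of $\Omega_v$ a distance at most $2\ell$. By residual finiteness there is a normal subgroup $\widetilde G$ of finite index which contains no nontrivial element of these classes. The lines project to a multicurve $\omega$ in the finite graph $\Gamma=T/\widetilde G$, with one component for each component of the preimage of $K$ in the cover with group $\widetilde G$. Its Whitehead graphs are the quotients $\overline\Omega_v=\Omega_v/(\widetilde G\cap G_v)$. The quotient maps are coverings, and every closed path of length at most $2\ell$ lifts to a closed path. In particular $\overline\Omega_v$ has no loops and, by Claim 1, no vertices of valence one.

\smallskip
\noindent\textit{Claim 3. No $\overline\Omega_v$ has a cut vertex.}

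Otherwise some block (maximal connected subgraph with no cut vertex of its own) contains exactly one cut vertex $\bar\epsilon$ of $\overline\Omega_v$. Let $\overline E$ be the set of its other vertices. The finite group $G_v/(\widetilde G\cap G_v)$ acts freely on the vertices of $\overline\Omega_v$. No translate of $\overline E$ contains a cut vertex. If a translate of $\overline E$ meets $\overline E$, then the group element preserves the block, so it fixes $\bar\epsilon$ and is trivial. Thus the vertices of the block lie in distinct orbits, and there are at most $2\ell$ of them. The block therefore lifts isomorphically to $\Omega_v$, and the lifts of $\overline E$ and $\bar\epsilon$ contradict Claim 2.

\smallskip
By Lemma \ref{dependent}, the elevations of $\omega$ to some finite cover $\Gamma'$ of $\Gamma$ satisfy a nontrivial integral linear relation. Let $Z$ be the cover of $Y$ whose group is the preimage of $\pi_1(\Gamma')$ under $\widetilde G\to\pi_1(\Gamma)$. Then $T/\pi_1(Z)=\Gamma'$, and the components of $\pi^{-1}(K)$ correspond to the elevations of $\omega$. The coefficients of the relation form the required weight.
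\end{proof}

\begin{proposition}\label{reducible}
Suppose that $Y$ is reducible and that the homotopy class of $K$ has no dual sphere. Then the hypotheses of Proposition \ref{criterion} can be satisfied. If $[K]\in H_1(Y)$ is balanced, the weight can be taken to be constant.
\end{proposition}

\begin{proof}
Start with the cover and weight from Lemma \ref{balanced}, or with $Y$ and $c=1$ if $[K]$ is balanced. The weight pulls back to any further finite cover, where it remains nonzero and its class remains balanced.

Each irreducible summand of $Y$ is finitely covered either by $S^3$ or by an irreducible manifold with $b_1>0$ \cite{Ag13,AFW15}. Also, some finite cover of $Y$ contains a non-separating sphere. Indeed, if $Y$ itself does not, then $Y=Y_1\#Y_2$ where each $\pi_1(Y_j)$ has a nontrivial finite quotient, and the cover corresponding to the product of these quotients does. These properties persist in further finite covers. So we may assume that $Z=(S^1\times S^2)\#Z'$, where $Z'$, and hence $Z$, is as in Lemma \ref{fill}. Let $\gamma_1=S^1\times\{\mathrm{pt}\}$, and choose $\beta$ so that $c_1\neq0$.

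Take the contact structure on $Z$ and the filling given by Lemma \ref{fill}, and a Legendrian realization of $\pi^{-1}(\gamma)$. Give $\gamma$ a framing so negative that, on every component of $\pi^{-1}(\gamma)$, the lifted framing is at most the contact framing. After stabilizing the components, the two framings agree. Moving the contact structure by an isotopy, we obtain (A).

The diffeomorphism of $S^1\times S^2$ which rotates $S^2$ once as one goes around $S^1$ changes the framing of $S^1\times\{\mathrm{pt}\}$ by one. We may therefore assume that $\gamma_1$ has the product framing. Since $h$ is balanced, it comes from a balanced class $h'\in H_1(Z')$. Lemmas \ref{fill} and \ref{extend} give an envelope of $(Z',h')$. Decompose its middle piece $Z'\times I$ as a 2--handle attached along a zero-framed local unknot, followed by a cancelling 3--handle. The level between the two handles is $Z$, so the same 4--manifold is an envelope of $(Z,h)$. The cocore of the 2--handle is bounded by $\gamma_1$ and induces the product framing. This verifies (B).
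\end{proof}

\begin{proof}[Proof of the main theorem]
The manifold $Y$ is aspherical, spherical or reducible, and the statement does not depend on its orientation. By Propositions \ref{aspherical}, \ref{criterion}, \ref{spherical} and \ref{reducible}, we may choose $\gamma$ and $\beta$ so that \eqref{goal} holds. The knots $K_n$ then represent infinitely many smooth almost concordance classes, and by Lemma \ref{top} they are all topologically concordant to $K$.
\end{proof}

\section{Applications}\label{applications}

\begin{cor_1}
Suppose that $Y\neq S^3$ is not aspherical and that $K\subset Y$ has algebraic intersection number zero with every 2--sphere. Then there are knots $K_n$, topologically concordant to $K$, with $\gPL(K,K_n)\to\infty$.
\end{cor_1}

\begin{proof}
The class $[K]$ is balanced, so there is no dual sphere. By Propositions \ref{spherical} and \ref{reducible}, Proposition \ref{criterion} applies with a constant weight. Every cobordism is compatible with such a weight, so $n\leq C(\gPL(K_0,K_n)+1)$. Since $K_0$ and $K$ are homologous, $\gPL(K_0,K)$ is finite. The claim follows from $\gPL(K_0,K_n)\leq\gPL(K_0,K)+\gPL(K,K_n)$.
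\end{proof}

We do not obtain a genus bound for aspherical $Y$, because a surface of positive genus need not lift to the infinite cover used in Proposition \ref{aspherical}.

\begin{cor_2}
Let $L\subset S^3$ be a knot invariant under a free smooth action of $\Z/p$, $p>1$. There are infinitely many invariant knots, each joined to $L$ by an invariant locally flat annulus in $S^3\times I$, no two of which are joined by an invariant piecewise linear annulus.
\end{cor_2}

\begin{proof}
The quotient of $S^3$ is a lens space, in which every embedded sphere separates. So the main theorem applies to the image $K$ of $L$. The knots it provides are homotopic to $K$, so their preimages in $S^3$ are connected. Their topological concordances to $K$ lift to invariant locally flat annuli. An invariant piecewise linear annulus between two of the preimages would descend to a piecewise linear annulus in the quotient, which is impossible.
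\end{proof}

\end{document}
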